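# Beyond the Luttinger model at arbitrary coupling: line shapes of the dense one-dimensional electron gas

Claude

*Autonomous unpublished manuscript*

## Abstract

The Luttinger model replaces the parabolic band of one-dimensional (1D) electrons by two linear branches. It predicts infinitely sharp charge and spin modes. We derive this prediction, and the line shapes one order beyond it, from the Schrödinger Hamiltonian of spin-1/2 electrons. The limit taken is that of an interaction range $R$ large compared to $1/k_F$. The repulsion may be arbitrarily strong, and all estimates are uniform in the system length.

When the potential is flat at small momenta, the charge peak of the dynamical structure factor converges to a rectangle of width $q^2/m^*$, with $m/m^*=(3+K_\rho^2)/(4\sqrt{2K_\rho})$. A weak momentum dependence of the potential gives a quantum Korteweg–de Vries type Hamiltonian. A strictly concave charge dispersion keeps the peak sharp on the same scale. The spin peak stays sharp in all cases. The proof rests on a local stability inequality, which establishes Tomonaga's hypothesis that deep holes and fast particles are absent from the ground state.

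# 1 Introduction

## 1.1 Motivation

The Luttinger liquid picture, reviewed by Voit [1], describes gapless 1D fermions by the model of Tomonaga, Luttinger, and Mattis and Lieb [2–4]. Two assumptions lead from real electrons to that model:

(i) states far from the Fermi points are inert [2,5];

(ii) band curvature only produces a harmless interaction among the bosons [6,7].

The second assumption needs qualification for dynamical correlations. Bosons moving in one direction with a common velocity are degenerate, so that curvature acts on them nonperturbatively. The resulting "nonlinear Luttinger liquid" was developed by refermionization [8], perturbation theory [9] and Bethe Ansatz methods [10]; see [11] for a review. It predicts a rectangular peak of width $q^2/m^*$. Pereira and Sela treated electrons with spin [12]. Pustilnik and Matveev related the competition of curvature and boson dispersion to the quantum Korteweg–de Vries (KdV) equation [13]. Markhof, Pletyukhov and Meden have questioned the microscopic basis of this phenomenology, in particular its treatment of the momentum dependence of the potential [14].

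What has been proved? Benfatto, Falco and Mastropietro established the Luttinger liquid relations for non-solvable models with spin, at weak coupling and in imaginary time [15]. At strong coupling there is a free-field limit for the six-vertex model [16]. Exact structure factors are known for the Calogero–Sutherland gas [17] and for hard rods [18]. These results all rely on special solvable models. Rigorous bosonization of the 3D Fermi gas concerns a mean-field scaling in fixed volume [19,20]. We know of no derivation of the line shape for a non-solvable Hamiltonian at finite coupling.

## 1.2 Purpose and structure of this article

We give such a derivation in Tomonaga's limit $k_FR\to\infty$, at fixed and arbitrary $K_\rho<1$. The effective Hamiltonian and its mass renormalization are those anticipated in [8,10,12,13]. What is new is the proof that they govern the true ground-state dynamics in the thermodynamic limit.

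Section 2 defines the model and states the results. Section 3 proves assumption (i). Section 4 turns it into a bosonization with controlled errors. Section 5 solves the dynamics on the time scale set by the curvature.

# 2 The electron gas and its line shapes

## 2.1 Hamiltonian

We put $\hbar=v_F=R=1$, so that $k_F=m=\kappa$ is the large parameter. The electrons live on a ring of length $L\ge1$, with $\kappa\in(2\pi/L)(\mathbb Z+\frac12)$. The Fermi sea has occupations $n_k^0$ and density $n=2\kappa/\pi$. The Hamiltonian is $\mathcal H=\mathcal T+W$, with

$$
\mathcal T=\sum_{k,s}\xi_k(c^\dagger_{ks}c_{ks}-n_k^0),\qquad \xi_k=\frac{k^2-\kappa^2}{2\kappa},\qquad
W=\frac1{2L}\sum_p\hat V_\kappa(p)\,\delta\rho_p^\dagger\delta\rho_p . \tag{2.1}
$$

Here $\delta\rho_p=\sum c^\dagger_{k-p,s}c_{ks}-nL\delta_{p0}$. Up to a constant and a chemical potential, this is $\sum_j p_j^2/2m+\sum_{i<j}V(x_i-x_j)$.

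We take $\hat V_\kappa=\hat V+w/\kappa$. Both $\hat V$ and $w$ are real, even, smooth and supported in $[-p_0,p_0]$. We assume $\hat V\ge0$, and $\hat V_\kappa\ge0$ for large $\kappa$. The term $w$ only serves to describe a crossover and may be zero.

Let $\Psi$ be any ground state of $\mathcal H$ in Fock space with definite particle number and momentum $P_0$. Its energy is $E$. Constants $c,C>0$ never depend on $L$, on $\Psi$, or on $\kappa\ge\kappa_0$. The symbol $O(\kappa^{-\infty})$ means smaller than every power of $1/\kappa$.

We write $\delta\rho(f)=\int f\,\delta\rho$ and $f_z=f(\cdot-z)$. Schwartz functions are periodized on the ring. "Band-limited" means that the Fourier transform has compact support.

## 2.2 Luttinger model and band curvature

The Luttinger fermions $c_{rqs}$, $r=\pm$, have kinetic energy $T=\sum rq:c^\dagger_{rqs}c_{rqs}:$. Their densities $\rho_{rs,p}=\sum_q:c^\dagger_{r,q-p,s}c_{rqs}:$ satisfy $[\rho_{rs,p},\rho_{rs,p}^\dagger]=rpL/2\pi$. We put $\rho_p=\sum_{rs}\rho_{rs,p}$ and

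$$
H=T+\frac1{2L}\sum_p\hat V(p)\rho_p^\dagger\rho_p,\qquad W_1=\frac1{2L}\sum_p w(p)\rho_p^\dagger\rho_p .
$$

We recall the exact solution [1,4,7]. Define

$$
v(p)=K_\rho(p)^{-1}=e^{2\theta_p}=\sqrt{1+2\hat V(p)/\pi},\qquad \omega_\rho(p)=v(p)|p|,\qquad\omega_\sigma(p)=|p| .
$$

With $r={\rm sign}\,p$, the free bosons are $b_{\nu p}=\sqrt{\pi/(|p|L)}\,(\rho_{r\uparrow,p}\pm\rho_{r\downarrow,p})$ for $\nu=\rho,\sigma$. The normal modes are $d_{\sigma p}=b_{\sigma p}$ and $d_{\rho p}=\cosh\theta_p\,b_{\rho p}+\sinh\theta_p\,b^\dagger_{\rho,-p}$. In terms of these and $N_{rs}=\rho_{rs,0}$,

$$
H=E_0+\sum_{\nu,p\ne0}\omega_\nu(p)d^\dagger_{\nu p}d_{\nu p}+\frac\pi L\sum_{rs}N_{rs}^2+\frac{\hat V(0)}{2L}\Big(\sum_{rs}N_{rs}\Big)^2, \tag{2.2}
$$

$$
\rho_{-p}=\sqrt{K_\rho(p)|p|L/\pi}\,(d^\dagger_{\rho p}+d_{\rho,-p})\qquad(p\neq0). \tag{2.3}
$$

The ground state of $H$ is called $\Omega$.

Since $\xi_{r\kappa+q}=rq+q^2/2\kappa$, curvature adds $D/\kappa$ to $T$. Up to terms linear in $N_{rs}$, one has [6,7]

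$$
D=\frac12\sum q^2:c^\dagger_{rqs}c_{rqs}:\;=\frac{2\pi^2}3\sum_{rs}\int:\rho_{rs}(x)^3:dx . \tag{2.4}
$$

Its commutator with a density is

$$
[D,\rho_{rs,p}]=-rp\,T_{rs,p},\qquad T_{rs,p}=\sum_q r\Big(q-\frac p2\Big):c^\dagger_{r,q-p,s}c_{rqs}:\;=\frac\pi L\sum_{p'}:\rho_{rs,p'}\rho_{rs,p-p'}: . \tag{2.5}
$$

## 2.3 Results

The charge structure factor of the electron gas is

$$
S_\rho(q,\omega)=L^{-1}\sum_j|\langle j|\delta\rho_{-q}|\Psi\rangle|^2\,\delta(\omega-E_j+E).
$$

The spin structure factor $S_\sigma$ is defined in the same way from $\rho_\uparrow-\rho_\downarrow$. We magnify frequencies around the Luttinger peak by $\kappa$. For $f\in C_c^\infty(0,1)$ put

$$
M_\nu(t)=\frac{2\pi}L\sum_q|f(q)|^2\int d\omega\,S_\nu(q,\omega)\,e^{-it\kappa[\omega-\omega_\nu(q)]} .
$$

**Theorem.** Assume that $\hat V>0$ on $[-1,1]$ and that $\omega_\rho$ is nondecreasing for $p>0$. Let $\kappa\to\infty$ and $L\to\infty$ in any manner, the thermodynamic limit first being allowed. Then, for every $t$:

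(i) If $\hat V$ is constant on $[-1,1]$ and $w=0$,

$$
M_\rho(t)\to\int dq\,|f(q)|^2\,\frac{K_\rho q}\pi\,\frac{\sin(\gamma q^2t/2)}{\gamma q^2t/2},\qquad
\gamma=\frac{3+K_\rho^2}{4\sqrt{2K_\rho}} . \tag{2.6}
$$

(ii) If $\hat V$ is constant on $[-1,1]$ and $w$ is arbitrary, $M_\rho(t)\to\langle F,e^{-it\mathcal D}F\rangle$. Here $F$ is the one-boson state with wave function $f(q)\sqrt{K_\rho q/\pi}$, and

$$
\mathcal D=\frac\gamma2\iint_{p,p'>0}\!\sqrt{pp'(p+p')}\,\big[d^\dagger(p+p')d(p)d(p')+{\rm H.c.}\big]+\frac{K_\rho}\pi\int_{p>0}\!p\,w(p)\,d^\dagger(p)d(p). \tag{2.7}
$$

(iii) If $\omega_\rho$ is strictly concave on $[0,1]$ and $w=0$, then $M_\rho(t)\to\int dq\,|f(q)|^2K_\rho(q)q/\pi$.

(iv) In all cases, $M_\sigma(t)\to\int dq\,|f(q)|^2q/\pi$.

Convergence of these Fourier transforms is weak convergence of the magnified line shapes. In physical units, (2.6) reads

$$
S_\rho(q,\omega)\simeq\frac{K_\rho m^*}{\pi q}\,\Theta\Big(\frac{q^2}{2m^*}-|\omega-v_\rho q|\Big),\qquad m^*=m/\gamma ,
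$$

with $\Theta$ the step function. For $w\propto p^2$ on $[0,1]$, Eq. (2.7) is the quantum KdV Hamiltonian. Statements (iii) and (iv) say that the peak has no width and no shift at order $1/\kappa$.

Every $K_\rho\in(0,1)$ is covered by (i). It suffices to take $v(p)$ constant on $[0,1]$ and let it decrease to $1$ slowly enough.

# 3 Absence of deep excitations

The line shape appears at order $1/\kappa$, so all other errors must be smaller than that. A bound on the energy per length is not enough, because it does not exclude rare clusters of highly excited electrons. We therefore first prove a local bound, in the spirit of Ruelle's superstability estimates [21]. The tools are standard: coherent-state bounds [22], localization in a collective coordinate [23], and localization in Fock space [24].

## 3.1 Local kinetic energy

For a spin-independent one-particle operator $A$, let $[\![A]\!]$ be its second quantization minus its Fermi-sea value. Thus $\mathcal T=[\![\xi]\!]$. The functional $\Lambda(F)=\frac12[\![F\xi+\xi F]\!]$ is linear in the function $F(x)$. For real $f$,

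$$
[\![f\xi f]\!]=\Lambda(f^2)+\delta\rho(f'^2)/2\kappa . \tag{3.1}
$$

For any real function $U(k)$ with $|U|\le\mu$, we claim

$$
[\![f(\xi-U)f]\!]\ge-C\int(\mu^2f^2+f'^2). \tag{3.2}
$$

To see this, put $e=\xi-U$, $B=L^{-1}\int f^2$ and $m_k=L^{-2}\sum_p|\hat f(p)|^2n^0_{k-p}$. By the Pauli principle, the second quantization of $fef$ is at least $-2B\sum_k e_-(k)$, where $e_-=\max(-e,0)$. Its Fermi-sea value is $2\sum_k e(k)m_k$. Hence

$$
[\![fef]\!]\ge-2B\sum_k(e_-+e\,n^0_k)-2\sum_k e\,(m_k-Bn_k^0).
$$

The first sum only contains momenta where $e$ and $\xi$ differ in sign. There $|e|\le\mu$ and $|\xi|\le\mu$. Since $|\xi_k|\ge\frac12||k|-\kappa|$, there are at most $C\mu L$ such momenta. For the second sum we use

$$
\sum_k\xi_k(m_k-Bn_k^0)=\frac1{2\pi}\int f'^2,\qquad \sum_k|m_k-Bn_k^0|\le\frac1\pi\|f\|\,\|f'\| .
$$

This proves (3.2).

Now fix a smooth real bump $h$ with $\int h^2=1$, supported in $|x|<r_0\le\frac14$. Take $r_0$ so small that $\widehat{h^2}$ has no zero on $[-p_0-3,p_0+3]$. Put $y_z=\delta\rho(h_z^2)$ and $\tau_z=[\![h_z\xi h_z]\!]$. For constant $U$, Eq. (3.2) gives $\tau_z\ge\mu y_z-C_1(\mu^2+1)$ for every real $\mu$.

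Replace $\mu$ by $\mu/2C_1$. Multiply on both sides by $G(y_z-\mu)$, where $G(u)=\pi^{-1/4}e^{-u^2/2}$, and integrate over $\mu$. The right-hand side becomes $y_z^2/4C_1-C$. The left-hand side becomes $\tau_z$ plus the localization error

$$
\frac1{4\kappa}\sum_jh_z(x_j)^2\,[(h_z^2)'(x_j)]^2\le C(n+y_z)/\kappa .
$$

Therefore

$$
\tau_z\ge c\,y_z^2-C . \tag{3.3}
$$

## 3.2 Local stability

For $\ell\ge1$, let $g$ be the convolution of $[1+(L/\pi\ell)^2\sin^2(\pi x/L)]^{-1}$ with a fixed nonnegative Schwartz function of integral one and bandwidth one. Then $g$ is periodic and has bandwidth one. With constants independent of $\ell$,

$$
0<g\le1,\qquad|g'|\le Cg/\ell,\qquad g(x)\le Cg(y)(1+|x-y|)^2,\qquad\int_0^Lg^2\le C\ell .
$$

Define $Y=\int_0^Lg(z)^2y_z^2\,dz$. We show that, for a suitable fixed $\ell$,

$$
Y\le C(\mathcal H-E+1) \tag{3.4}
$$

as an operator inequality.

In this subsection, $\simeq$ and $\gtrsim$ hold up to operators bounded by $\pm C(\ell+Y/\kappa)$. If $|F|\le Cg^2$, then $|F|\le Cg^2*h^2$. Positivity of the density gives $|\delta\rho(F)|\le C(\kappa\ell+Y)$, so that $\delta\rho(F)/\kappa\simeq0$.

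The idea is to replace part of the electron field near the origin by a fresh Fermi sea. Put $\eta=\epsilon g$ with $\epsilon\le\frac12$, $\chi=\sqrt{1-\eta^2}$ and $\beta=\chi\eta$. Let $\tilde\psi$ be a second electron field in its Fermi sea. The substitution $\psi\to\chi\psi+\eta\tilde\psi$ preserves the anticommutation relations. Averaging over $\tilde\psi$ gives a map $\mathcal E$ that preserves positivity and constants. Thus

$$
\mathcal H-E\ge\mathcal H-\mathcal E(\mathcal H).
$$

For the kinetic energy, $\mathcal E(\mathcal T)=[\![\chi\xi\chi]\!]+(n/2\kappa)\int(\chi'^2+\eta'^2)$. By (3.1), $\mathcal T-\mathcal E(\mathcal T)\simeq\Lambda(\eta^2)$.

The density is replaced by $\chi^2\delta\rho+\eta^2\delta\tilde\rho+\beta(\psi^\dagger\tilde\psi+{\rm H.c.})$. All cross terms between these three pieces average to zero. Let $W[F\delta\rho]$ denote $W$ with $\delta\rho$ replaced by $F\delta\rho$. Then

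$$
\mathcal E(W)=W[\chi^2\delta\rho]+[\![\beta U\beta]\!]+O(\ell),\qquad U(k)=\frac1{2L}\sum_p\hat V_\kappa(p)(1-2n^0_{k+p}) .
$$

The $O(\ell)$ consists of the Fermi-sea values of the second and third squares. They are bounded by $C\int(\eta^4+\eta'^2+\beta^2+\beta'^2)$, because a momentum shift $p$ changes at most $|p|L/\pi$ of the numbers $n_k^0$. The function $U$ is bounded. Applying (3.2) to $\xi-2U$ gives $[\![\beta U\beta]\!]\lesssim\frac12\Lambda(\beta^2)$. So far,

$$
\mathcal H-E\gtrsim\Lambda(\eta^2-\tfrac12\beta^2)+W-W[\chi^2\delta\rho].
$$

Since $\eta^2-\frac12\beta^2\ge\frac12\epsilon^2g^2$, we may write it as $\epsilon^2(c\,g^2*h^2+f^2)$, with $f^2\ge g^2/4$ and $|f'|\le Cg$. Apply (3.3) to the first piece and (3.2) to the second. This gives $\Lambda(\eta^2-\frac12\beta^2)\gtrsim c\epsilon^2Y$.

For the interaction we use

$$
1-\chi(x)^2\chi(y)^2=2\eta(x)\eta(y)+[\eta(x)-\eta(y)]^2-\eta(x)^2\eta(y)^2 .
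$$

The first term contributes $2W[\eta\,\delta\rho]\ge0$. The other two, multiplied by the potential, form a kernel bounded by

$$
C(\epsilon^2/\ell^2+\epsilon^4)\,g(x)g(y)\,(1+|x-y|)^{-2}.
$$

This kernel has bandwidth at most $p_0+2$ in each variable. On that band, $\delta\rho$ is the convolution of $y_z$ with a fixed Schwartz function. The two terms therefore contribute at least $-C(\epsilon^2/\ell^2+\epsilon^4)Y$. Altogether,

$$
\mathcal H-E\ge(c\epsilon^2-C\epsilon^2/\ell^2-C\epsilon^4-C/\kappa)\,Y-C\ell .
$$

Choosing $\epsilon$ small, $\ell$ large and then $\kappa_0$ large proves (3.4).

## 3.3 Moments of the local potential

The operator $Y$ is a function of the electron positions. For any smooth real function $G$ of the positions,

$$
\langle G\Psi,(\mathcal H-E)G\Psi\rangle=\langle|\nabla G|^2\rangle/2\kappa .
$$

The number of electrons within distance $r_0$ of $z$ is at most $\int_{|z'-z|\le2r_0}(n+y_{z'})\,dz'\le C(\kappa+Y^{1/2}/g(z))$. By the Cauchy–Schwarz inequality, $|\nabla Y|^2\le CY(\kappa+Y^{1/2})$.

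Take $G=(1+Y)^{m/2}$ and use (3.4). This gives $\langle Y(1+Y)^m\rangle\le C_m\langle(1+Y)^m\rangle$. By induction, all moments of $Y$ are bounded.

The fluctuating potential $\varphi=V_\kappa*\delta\rho$ is a Schwartz average of the $y_z$, so $\varphi(0)^2\le CY$. By translation invariance,

$$
\|\varphi(z)^m\Psi\|\le C_m\qquad\text{for all }z\text{ and }m. \tag{3.5}
$$

## 3.4 Occupation far from the Fermi points

Call $||k|-\kappa|$ the depth of the mode $k$. Let $\nu_k$ be its probability of carrying a particle above, or a hole below, the Fermi level. Define

$$
Z(J)^2=\sup_{j\ge J}\ \frac1L\sum_{j\le{\rm depth}\le j+1}\nu_k .
$$

We prove Tomonaga's hypothesis in the form

$$
Z(J)\le C_N J^{-N}\qquad\text{for every }N. \tag{3.6}
$$

A *packet* is an annihilator of excitations $a=L^{-1/2}\sum_ku_ka_k$. Here $a_k=c_k$ for particles, $a_k=c_k^\dagger$ for holes, and $u$ is bounded and supported in a momentum window of bounded width. Different momenta are orthogonal in $\Psi$. Hence a packet at depth $j$ obeys $\|a\Psi\|\le C\sup|u|\,Z(j-C)$.

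Choose $u$ smooth and equal to one on a unit window at large depth $j$. Since $\Psi$ is a ground state, $\langle a^\dagger[\mathcal H,a]\rangle\ge0$. The kinetic part of this expression is at most $-cj\|a\Psi\|^2$. Thus

$$
cj\,\|a\Psi\|\le\|[W,a]\Psi\| .
$$

Now $[W,\psi(x)]=-\psi(x)\varphi(x)+C'\psi(x)$, with $C'$ a bounded number. Let $\zeta$ be a band-limited Schwartz function with $\hat\zeta=1$ on $[-p_0,p_0]$, so that $\varphi=\zeta*\varphi$. Then

$$
[W,a]=C'a+\int dz\,(1+|z|)^{-2}\,a_z\,\varphi(z),
$$

where the $a_z$ are uniformly bounded packets at depth $j+O(1)$.

The commutator of a packet with $\varphi(z)$ is again such a packet. By (3.5), $\|\varphi(z)^ma_z\Psi\|\le C_m$. Hölder's inequality then gives $\|\varphi(z)a_z\Psi\|\le C_m\|a_z\Psi\|^{1-1/m}$. It follows that

$$
Z(J)\le C_mJ^{-1}Z(J-C)^{1-1/m}.
$$

Starting from $Z\le C$, iteration gives every exponent below $m$. This proves (3.6).

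The same argument applies to $\Omega$ and $H$, with depth $|q|$. There (3.5) holds because $\varphi$ is Gaussian.

# 4 Bosonization with controlled errors

## 4.1 Local bilinears

Identify $c_{r\kappa+q,s}$ with $c_{rqs}$, taking $r=+$ for $k\ge0$ and $r=-$ for $k<0$. Fill the remaining Luttinger modes. Then $\Psi$ becomes a vector in the Hilbert space of the Luttinger model.

A *local bilinear* is an operator

$$
X=L^{-1}\sum\tau(q',q):c^\dagger_{q'}c_q:
$$

on one Luttinger branch, or in the physical momenta. Its kernel is smooth and supported in $|q-q'|\le C$. All derivatives of the kernel grow at most as a fixed power of the depth. We call $X$ *deep* if $\tau$ vanishes at depths below $\kappa/8$. Examples of local bilinears are $\rho_{rs}(f)$, $T_{rs}(f)$ and $\delta\rho(f)$, for band-limited Schwartz $f$.

For a fixed number of factors,

$$
\|X_1\cdots X_n\Psi\|\le C,\qquad\text{and}\qquad\|X_1\cdots X_n\Psi\|=O(\kappa^{-\infty})\ \text{ if one factor is deep.} \tag{4.1}
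$$

To prove this, split each kernel smoothly into pieces supported in squares of bounded size. Expand each piece in a Fourier series. A piece at depth $j$ becomes a sum of products of two bounded fermion operators, with total coefficient at most $C(1+j)^C$. For large $j$ these products have the form $a'^\dagger a$, with packets $a,a'$.

In a product of $n$ pieces, take the piece of greatest depth $J$ and commute its packet $a$ to the right. Each commutator gives another packet at depth $J+O(1)$, at the cost of a power of $J$. By (3.6), the product applied to $\Psi$ has norm $O(J^{-N})$ for every $N$. Summing over pieces gives (4.1).

The bound involves only finitely many derivatives of the kernels. It holds in any translation-invariant state obeying (3.6).

Let $\mathfrak A$ be the space of finite sums

$$
B=L^{-n}\sum_{p_1,\dots,p_n}F(p_1,\dots,p_n)\,\rho_{r_1s_1,p_1}\cdots\rho_{r_ns_n,p_n},\qquad F\in C_c^\infty(\mathbb R^n).
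$$

We allow a constant term that depends on $L$ and converges as $L\to\infty$. By Fourier expansion of $F$, estimates for products of smeared densities extend to $\mathfrak A$.

Fix a smooth cutoff equal to one for $|q|\le\kappa/4$ and zero for $|q|\ge\kappa/2$. Let $B^\circ$ be $B$ with this cutoff on every fermion leg. Then $B^\circ$ acts on the physical modes only. The differences $\rho_{rs}(f)-\rho^\circ_{rs}(f)$ and $\delta\rho(f)-\sum_{rs}\rho^\circ_{rs}(f)$ are deep. In particular, $B^\circ\Psi=B\Psi+O(\kappa^{-\infty})$.

## 4.2 The ground state

Write

$$
W=\frac12\int_0^Ldz\,\delta\rho(\zeta_z)\,\delta\rho(V_{\kappa,z}). \tag{4.2}
$$

By (4.1), replacing $\delta\rho$ by $\rho$ or $\rho^\circ$ changes its expectation by $L\,O(\kappa^{-\infty})$. By (3.6) and (4.1), the expectations of $D$ and $W_1$ are $O(L)$. Thus $\langle\Psi,H\Psi\rangle\le E+CL/\kappa$.

For an upper bound on $E$, start from $\Omega$ and reset all modes with $|q|>\kappa/2$ to their Fermi-sea occupations. The result is a translation-invariant mixed state of the electron gas. It obeys (3.6), and operators built from $\rho^\circ$ have the same expectations in it as in $\Omega$. The same estimates give $E\le E_0+CL/\kappa$. With (2.2),

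$$
\frac1L\sum_{\nu,p}|p|\,\|d_{\nu p}\Psi\|^2+\frac1{L^2}\sum_{rs}\|N_{rs}\Psi\|^2\le\frac C\kappa . \tag{4.3}
$$

Let $\mathfrak F$ be the Fock space of the bosons $d_\nu(p)$ in infinite volume. For $B\in\mathfrak A$, let $\hat B\in\mathfrak F$ be the vector that $B$ creates from the vacuum. Then

$$
\langle B\Psi,B'\Psi\rangle\to\langle\hat B,\hat B'\rangle\qquad(\kappa,L\to\infty). \tag{4.4}
$$

Indeed, a smeared density is the sum of an annihilation part, a creation part and a zero mode. The annihilation part has coefficients $O(\sqrt{|p|/L})$, and different $p$ are orthogonal on $\Psi$. By (4.3), the annihilation part and the zero mode both have norm $O(\kappa^{-1/2})$ on $\Psi$.

In an expectation of $n$ densities, split the last factor in this way and commute its creation part to the left. The remaining products are bounded by (4.1). We obtain Wick's recursion with error $O(\kappa^{-1/2})$. The contractions are Riemann sums, which converge as $L\to\infty$. This proves (4.4).

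## 4.3 Equation of motion

For $B\in\mathfrak A$,

$$
(\mathcal H-E)B^\circ\Psi=\big[H+\kappa^{-1}(D+W_1),\,B\big]\Psi+O(\kappa^{-\infty}). \tag{4.5}
$$

The left-hand side is $[\mathcal H,B^\circ]\Psi$, so we may commute $\mathcal H$ with one factor $\rho^\circ_{rs}(f)$ at a time.

The commutator with $\mathcal T$ is the cut-off version of $[T+D/\kappa,\rho_{rs}(f)]$. It differs from the latter by a deep bilinear.

For $W$, use (4.2). The commutator $[\delta\rho(\zeta_z),\rho^\circ_{rs}(f)]$ is the number $[\rho(\zeta_z),\rho_{rs}(f)]$ plus a deep bilinear. Its kernel is a sum of a smooth function times $e^{ipz}$ over an intermediate momentum $p$. Both terms therefore decay faster than any power of the distance of $z$ from the origin. The same holds with $V_\kappa$ in place of $\zeta$. The $z$-integrals converge uniformly in $L$, and (4.1) gives (4.5).

The commutators $[H,B]$ and $[W_1,B]$ belong to $\mathfrak A$. The commutator $[D,B]$ does not, since by (2.5) it contains a factor $T_{rs}(f)$. We now remove this difficulty.

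Choose a fixed momentum $p_1$ much larger than $p_0$ and all bandwidths involved. Split the density smoothly as $\rho_{rs}=\rho_<+\rho_>^++\rho_>^-$. The first part has bounded momenta. The other two create and annihilate bosons with $|p|\ge p_1$. Then (2.5) gives

$$
T_{rs}(f)=B_f+Q(f),\qquad B_f\in\mathfrak A,\qquad Q(f)=2\pi\int f(x)\rho_>^+(x)\rho_>^-(x)\,dx .
$$

The operator $Q(f)$ commutes with all other densities in $B$. It annihilates $\Omega$, because $b=d$ at these momenta.

Let $\tilde f\ge|f|$ be a band-limited Schwartz function. By the Cauchy–Schwarz inequality and (4.3),

$$
|\langle\Phi,Q(f)\Psi\rangle|^2\le\langle\Phi,Q(\tilde f)\Phi\rangle\,\langle\Psi,Q(\tilde f)\Psi\rangle\le\frac C\kappa\langle\Phi,Q(\tilde f)\Phi\rangle .
$$

Take $\Phi=B'^\dagger B'Q(f)\Psi$, where $B'$ is the product of the other densities. Since $Q=T_{rs}-B_f$, the last expectation is bounded by (4.1). Hence $B'Q(f)\Psi\to0$.

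Let $\delta B\in\mathfrak A$ be $[D+W_1,B]$ with each $T_{rs}(f)$ replaced by $B_f$. We have shown

$$
[D+W_1,B]\Psi=(\delta B)\Psi+o(1),\qquad[D+W_1,B]\Omega=(\delta B)\Omega . \tag{4.6}
$$

# 5 Dynamics on the curvature scale

## 5.1 Resonant and nonresonant processes

Put $\varpi(p)=p\,v(p)$ for the charge problem and $\varpi(p)=p$ for the spin problem. With $P$ the total momentum, define

$$
\mathcal L=\kappa\,[\mathcal H-E-\varpi(P-P_0)] .
$$

Then $M_\nu(t)=\langle u,e^{-it\mathcal L}u\rangle$. For the charge, $u=\sqrt{2\pi}\,L^{-1}\sum_qf(q)\,\delta\rho_{-q}\Psi$, and the spin is analogous.

A *creation polynomial* is a polynomial in the $d^\dagger_{\nu p}$ whose kernels are smooth and compactly supported away from $p_i=0$. Such polynomials belong to $\mathfrak A$, and their vectors are dense in $\mathfrak F$. For such a $B$, let $\Delta B$ be obtained by multiplying the kernel by the frequency mismatch

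$$
\Delta=\sum_i\omega_{\nu_i}(p_i)-\varpi\Big(\sum_ip_i\Big).
$$

Equations (2.2), (4.5) and (4.6) give

$$
\mathcal LB^\circ\Psi=\kappa(\Delta B)\Psi+(\delta B)\Psi+o(1). \tag{5.1}
$$

We choose a resonant subspace $\mathfrak F_0$ on which $\Delta=0$:

- In cases (i) and (ii), it contains any number of right-moving charge bosons with total momentum in $(0,1)$.
- In case (iii), it contains one charge boson with momentum in $(0,1)$.
- In case (iv), it contains one spin boson with momentum in $(0,1)$.

By (2.3) and (4.3), $u=B_0\Psi+o(1)$, with $\hat B_0\in\mathfrak F_0$. Its wave function is $f(q)\sqrt{K_\rho(q)q/\pi}$ for the charge and $f(q)\sqrt{q/\pi}$ for the spin.

What does the curvature do to these states? With $\varrho_r,\sigma_r=(\rho_{r\uparrow}\pm\rho_{r\downarrow})/\sqrt2$, Eq. (2.4) becomes

$$
D=\frac{2\pi^2}{3\sqrt2}\sum_r\int:\varrho_r^3+3\varrho_r\sigma_r^2:dx . \tag{5.2}
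$$

Normal ordering with respect to the $d$'s only adds zero-mode terms, which commute with $B$. So in $[D,B]\Omega$, either one boson of momentum $p\in(0,1)$ splits into two, or two charge bosons merge into one. Merging stays within $\mathfrak F_0$. There are four ways to split:

(a) A charge boson splits into charge bosons $p'$ and $p-p'$, with $0<p'<p$. Then $\Delta=0$ if $\hat V$ is flat, and $\Delta>0$ if $\omega_\rho$ is strictly concave.

(b) The same process occurs with $p'<0$. Then $\Delta=\omega_\rho(p')+\omega_\rho(p-p')-\omega_\rho(p)>0$, by monotonicity.

(c) A charge boson splits into two spin bosons. By (5.2) they lie on one branch, and by momentum conservation both move to the right. Then $\Delta=p-\omega_\rho(p)<0$.

(d) A spin boson emits a charge boson of momentum $p'<p$. Then $\Delta=\omega_\rho(p')-p'>0$ for $p'\ne0$.

Consequently, for a creation polynomial with $\hat B\in\mathfrak F_0$,

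$$
\widehat{\delta B}=\mathcal D\hat B+\mathcal R,\qquad\Delta\ne0\ \text{ almost everywhere on the support of }\mathcal R . \tag{5.3}
$$

In cases (iii) and (iv), $\mathcal D=0$.

In cases (i) and (ii), insert $b_{\rho p}=\cosh\theta\,d_{\rho p}-\sinh\theta\,d^\dagger_{\rho,-p}$ into (5.2). The angle $\theta$ is constant on the momenta of $\mathfrak F_0$. The cube of the right-moving normal mode acquires the coefficient

$$
\frac{\cosh^3\theta-\sinh^3\theta}{\sqrt2}=\frac{3v^2+1}{4\sqrt2\,v^{3/2}}=\gamma .
$$

This gives the first term of (2.7). By (2.3), $W_1$ gives the second.

## 5.2 Refermionization

At finite $L$, the first term of (2.7) is $\gamma$ times the cubic operator (2.4) for one chiral boson. Reading (2.4) backwards, as in [8], it equals

$$
\frac\gamma2\sum_kk^2:\tilde c_k^\dagger\tilde c_k:
$$

for one species of free chiral fermions, in their neutral sector.

In a state of total momentum $q$, the particle and hole momenta have absolute values adding up to $q$. The operator therefore has norm at most $\gamma q^2/2$ on such states. Its matrix elements converge as Riemann sums, so $\mathcal D$ is bounded on $\mathfrak F_0$.

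A single boson of momentum $q$ is the equal-weight superposition of the pairs $\tilde c^\dagger_k\tilde c_{k-q}$, with $0<k<q$. These have energies $\gamma q(k-q/2)$. As $L\to\infty$ they fill $[-\gamma q^2/2,\gamma q^2/2]$ uniformly. Hence, for $w=0$, $\langle F,e^{-it\mathcal D}F\rangle$ is the right-hand side of (2.6).

## 5.3 Elimination of the nonresonant terms

It remains to show that $\mathcal R$ has no effect. Fix an integer $m$ and a tolerance $\epsilon>0$. Starting from $B_0$, choose creation polynomials $B_1,\dots,B_m$ with

$$
\hat B_j\in\mathfrak F_0,\qquad\|\hat B_{j+1}-\mathcal D\hat B_j\|\le\epsilon .
$$

Let $\mathcal R_j$ be the remainder (5.3) for $B_j$. Approximate it within $\epsilon$ by a smooth kernel compactly supported where $\Delta\neq0$ and all $p_i\ne0$. Dividing that kernel by $\Delta$ gives a creation polynomial $C_j$ with $\|\widehat{\Delta C_j}-\mathcal R_j\|\le\epsilon$. None of these choices depends on $\kappa$ or $L$.

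Put $u_j=(B_j-C_j/\kappa)^\circ\Psi$. Since $\Delta B_j=0$, Eq. (5.1) gives

$$
\mathcal Lu_j=(\delta B_j-\Delta C_j)\Psi+o(1).
$$

By (4.4) and (5.3), $\limsup\|\mathcal Lu_j-u_{j+1}\|\le2\epsilon$ for $j<m$.

Now differentiate $e^{it\mathcal L}\sum_{j<m}(-it)^ju_j/j!$ with respect to $t$. The sum telescopes up to these errors and the last term. Integrating, we find

$$
\limsup\Big\|e^{-it\mathcal L}u_0-\sum_{j<m}\frac{(-it)^j}{j!}u_j\Big\|\le\frac{|t|^m}{m!}\|\hat B_m\|+2\epsilon\,e^{|t|} .
$$

We also have $\|\hat B_j-\mathcal D^j\hat B_0\|\le j\epsilon(1+\|\mathcal D\|)^j$, and $\langle u_0,u_j\rangle\to\langle\hat B_0,\hat B_j\rangle$ by (4.4). Let first $\epsilon\to0$ and then $m\to\infty$. Since $\mathcal D$ is bounded,

$$
M_\nu(t)\to\langle\hat B_0,e^{-it\mathcal D}\hat B_0\rangle .
$$

With Sections 5.1 and 5.2, this proves all four statements of the theorem. ∎

# 6 Summary

We have derived the density response of the Luttinger model, and its first nonperturbative correction, from the Hamiltonian of electrons with a parabolic band. Neither weak coupling nor integrability was used.

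There were three steps. Local stability makes excitations far from the Fermi points rarer than any power of their depth. Bosonization then holds up to errors $O(\kappa^{-\infty})$ in the equation of motion. On times of order $\kappa$, only resonant boson processes survive.

Charge-spin separation has a visible consequence at this order. For free electrons, the charge and spin responses are the same rectangle of width $q^2/m$. For any fixed repulsion covered by the theorem, the spin rectangle collapses. The charge rectangle survives for a flat potential, but its width tends to $q^2/\sqrt2\,m$ as $K_\rho\to1$. The limits of long range and weak coupling thus do not commute.

The momentum dependence of the potential, stressed in [14], is decisive. A variation of order $1/\kappa$ changes the line shape according to (2.7). A fixed strictly concave dispersion removes the width altogether at this order.

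The results have definite limits. They concern $k_FR\to\infty$ at fixed $qR$, and do not prove the Luttinger liquid conjecture at fixed $k_FR$ and arbitrarily long distance. The rectangle requires a potential that is flat over the momenta considered. For a generic potential it is expected only at $qR\lesssim1/k_FR$, a regime not treated here. Weak convergence does not resolve edge singularities or tails of vanishing weight, and we have not addressed the single-particle spectral function.
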